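\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\fg{{\mathfrak g}}
\def\mF{{\mathbb F}}
\def\mQ{{\mathbb Q}}
\def\mZ{{\mathbb Z}}
\def\wh{\widehat}
\def\tm#1{\item[{\rm (#1)}]}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\grp}[1]{\langle #1\rangle}

\title[Recognizing Cayley graphs over abelian groups]{Recognizing Cayley graphs over abelian groups of cube-free order or with a large cyclic subgroup in polynomial time}
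\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an abelian group in which every Sylow $p$-subgroup has order $p^2$ or has a cyclic subgroup of bounded index. We show that all Cayley representations of a graph over $G$ can be found, up to equivalence, in polynomial time. In particular, recognition and isomorphism testing of Cayley graphs take polynomial time for all abelian groups of cube-free order, and for all abelian groups with a cyclic subgroup of bounded index.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Cayley representation} of a graph $X$ over a group $G$ is an isomorphism from $X$ onto a graph $\cay(G,S)$. Two representations are {\it equivalent} when an automorphism of $G$ carries one connection set to the other. Our graphs are finite and may be directed, and groups are given by multiplication tables. We study two problems formulated by Nedela and Ponomarenko~\cite{NP}.\medskip

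\noindent{\bf Problem CRG.} {\it For a group $G$ and a graph $X$, list the Cayley representations of $X$ over $G$, one from each equivalence class.}\medskip

\noindent{\bf Problem CGI.} {\it Decide whether an arbitrary graph $X$ is isomorphic to a given Cayley graph over a given group $G$.}\medskip

The first problem includes the recognition of Cayley graphs over $G$. In both problems, the main difficulty is that no action of $G$ on $X$ is supplied.\medskip

Polynomial-time solutions were found for cyclic groups by Evdokimov and Ponomarenko~\cite{EP04}, for abelian groups of order $4p$ in~\cite{NP}, and for $C_p\times C_{p^k}$ with $p\in\{2,3\}$ by Ryabov~\cite{R}. Each rests on a classification of Schur rings over the groups in question. Isomorphisms between two given circulant graphs were described by Muzychuk~\cite{M04}. For abelian groups of cube-free order, Wu, Qin, Yu and Gao~\cite{WQYG} recently answered a question of Dobson: under a hypothesis on block systems, they reduced isomorphisms between given Cayley graphs to the Sylow subgroups.\medskip

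For a positive integer $c$, let $\cK_c$ be the class of abelian groups $G$ such that, for every prime $p$, the Sylow $p$-subgroup of $G$ has order $p^2$ or has a cyclic subgroup of index at most~$c$.

\begin{theorem}\label{main}
Fix $c$. For the groups $G\in\cK_c$ of order $n$, the Problems CRG and CGI can be solved by a deterministic algorithm in time $\poly(n)$.
\end{theorem}

\begin{corollary}
The Problems CRG and CGI can be solved in polynomial time for
\begin{enumerate}
\tm{1} all abelian groups of cube-free order,
\tm{2} all abelian groups with a cyclic subgroup of bounded index.
\end{enumerate}
\end{corollary}

The groups in \cite{EP04,NP,R} all have a cyclic subgroup of index at most~$3$. Statement~(1) allows any number of non-cyclic Sylow subgroups, for arbitrarily large primes. For example, it covers $C_m\times C_m$ for every square-free~$m$. Statement~(2) needs no coprimality assumption. One would like to have the theorem for all abelian groups of bounded rank. We do not prove this: the families $C_p\times C_{p^2}$ and $C_p^3$ with unbounded $p$, and $C_{2^k}\times C_{2^k}$, are not covered.\medskip

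We deduce Theorem~\ref{main} from the following statement.

\begin{theorem}\label{two}
Fix $c$. Let $G\in\cK_c$, and let $X$ and $X'$ be graphs that have Cayley representations over $G$, which are not given. Then in time $\poly(n)$ one can
\begin{enumerate}
\tm{1} find an isomorphism from $X$ to $X'$, if there is one,
\tm{2} list subsets of $G$ so that every $S$ with $\cay(G,S)\cong X$ is $\aut(G)$-conjugate to a listed subset.
\end{enumerate}
\end{theorem}

Indeed, for an arbitrary $X$ we run~(2) and test each listed subset by~(1). We stop any run that fails or exceeds its time bound, and check every isomorphism found. Since $G$ has bounded rank, $|\aut(G)|\le\poly(n)$, and equivalent representations are easily removed. The Problem CGI is solved by~(1) in the same way.\medskip

The proof is organized as follows. Luks's method tests isomorphism once the group acting on each primitive section of the coherent closure of $X$ is under control. We show that a large primitive section is of one of two kinds. Either its group structure can be computed from $X$, or $\aut(X)$ acts on it so freely that a group structure can be imposed at will. This strategy comes from~\cite{EP04}, but we use no classification of Schur rings. Instead, we analyze one Sylow subgroup at a time, with an arbitrary complement (Sections~\ref{scyc}--\ref{ssq}). Statement~(1) is proved in Section~\ref{siso}. In Section~\ref{sfin}, we prove statement~(2) by recovering a connection set from coordinates on just one block for each large prime and on one quotient.

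\section{Schur rings}\label{spre}

The standard facts quoted in this section can be found in \cite{W64,MP,EKP}.

\subsection{Notation.}
The group $G$ is abelian of order $n$ and is written additively. The indicator function of $S\subseteq G$ is $1_S$, and $\delta=1_{\{0\}}$. We write $f*g$ for convolution and put $\wh f(\chi)=\sum_xf(x)\chi(x)$ for $\chi\in\wh G$. The group of translations preserving a function or a set is its {\it radical}, denoted by $\rad$. For subgroups $U$ and $L$, let $V(U,L)$ be the space of complex functions on $G$ that vanish outside $U$ and are $L$-invariant.

\subsection{Main definitions.}
An {\it S-ring} $\cA$ over $G$ is the span of the indicator functions of the classes of a partition of $G$, the {\it basic sets}. It is required that $\delta\in\cA$ and that $\cA$ is closed under convolution and under $x\mapsto-x$. The relations $\{(x,y):y-x\in S\}$ with $S$ basic form the corresponding Cayley scheme. A set or subgroup whose indicator function lies in $\cA$ is an {\it $\cA$-set} or {\it $\cA$-subgroup}. A {\it section} is a quotient $H'/H$ of $\cA$-subgroups. It is {\it primitive} if $H$ is a maximal $\cA$-subgroup of $H'$.
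\begin{enumerate}
\tm{S1} If $f\in\cA$, then its level sets are $\cA$-sets, and $\rad(f)$ and the group generated by the support of $f$ are $\cA$-subgroups. Sums and intersections of $\cA$-subgroups are $\cA$-subgroups.
\tm{S2} The nonempty intersections of a basic set with the cosets of an $\cA$-subgroup have equal size. The images of basic sets define an S-ring on each section.
\tm{S3} (Schur.) Multiplication by an integer coprime to $n$ permutes the basic sets.
\tm{S4} (Duality.) The space $\wh\cA=\{\wh f:f\in\cA\}$ is an S-ring over $\wh G$. Its subgroups are the annihilators $H^\bot$ of the $\cA$-subgroups.
\end{enumerate}

\subsection{Multipliers.}
Given a prime $p$, write $G=P\times Q$, where $P$ is the Sylow $p$-subgroup. The group $\Gamma=\Gamma_0$ of $p$-adic units acts on $P$ by multiplication and on $Q$ trivially. For $r\ge1$, let $\Gamma_r$ consist of the units congruent to $1$ modulo $p^r$. By (S3), an element of $\Gamma$ fixing a point of a basic set fixes that set. The $\Gamma$-invariant functions in $\cA$ form an S-ring $\cR$ with the same subgroups as $\cA$. We call its basic sets {\it rational classes}.

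For every prime $q$,
\begin{equation}\label{frob}
1_S^{*q}\equiv\sum_{x\in S}1_{\{qx\}}\pmod q.
\end{equation}
Iterating this for $q=p$, we obtain the following fact.
\begin{enumerate}
\tm{S5} If $S$ is an $\cA$-set, then the function $x\mapsto|S\cap(x+P)|\bmod p$ on $Q$, extended by zero, is constant on basic sets. Hence it vanishes outside the largest $\cA$-subgroup of~$Q$.
\end{enumerate}

\begin{lemma}\label{cong}
Let $S$ be an $\cA$-set, $H\le G$, and $U$ the largest $\cA$-subgroup of $H$. If $\wh{1_S}(\chi)\bmod p^s$ depends only on $\chi|_H$, then it depends only on $\chi|_U$.
\end{lemma}
\begin{proof}
The characters giving a fixed residue form an $\wh\cA$-set. Its radical is an $\wh\cA$-subgroup containing $H^\bot$, and so contains $U^\bot$.
\end{proof}

\subsection{Free pairs.}
A pair $(U,L)$ of subgroups of $G$ is {\it free} for $\cA$ if
$$
\cA\subseteq V(U,0)+V(G,L).
$$
We do not require $L\le U$. This is a version of the singularities in~\cite{EP04}.

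\begin{lemma}\label{free}
Let $(U,L)$ be free. Then every permutation of $G/U$ preserving each coset of $U+L$ is induced by an automorphism of the Cayley scheme that fixes each coset of $L$.
\end{lemma}
\begin{proof}
The permutation is induced by a bijection $x\mapsto x+\psi(x+U)$ with $\psi:G/U\to L$. A difference $y-x\in U$ is unchanged. Any other difference stays outside $U$ and changes by an element of $L$.
\end{proof}

\subsection{Algorithms.}
The input is a graph with colored arcs that is isomorphic to a colored Cayley graph over a group $G$ of bounded rank. In the analysis we fix such an isomorphism and identify the vertices with $G$; the algorithms do not know it. To {\it compute} a function $f$ or a set $S$ means to compute the matrix $f(y-x)$ or $1_S(y-x)$.

The Weisfeiler--Leman algorithm~\cite{W76} computes the S-ring $\cA$ generated by the input, with canonically ordered basic sets. We can compute convolutions, radicals and generated subgroups, and hence all $\cA$-subgroups. By~\eqref{frob} with $q\nmid n$, we can also compute the action of $\Gamma$ on~$\cA$.

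A {\it block} of a section $H'/H$ is the set of $H$-cosets in one $H'$-coset. The section is {\it exposed} if we have computed on each block the permutation group induced by the translations from $H'$. Exposure passes to subsections. It also passes, in both directions, between {\it perspective} sections $Y/(Y\cap H)$ and $(Y+H)/H$. A section can be exposed in the following two situations.
\begin{enumerate}
\tm{E1} It has prime order $p$, and on each block we know a circulant matrix that is not constant off the diagonal. By Burnside's theorem, its automorphism group has a unique subgroup of order $p$, which is found by~\cite{EP04}.
\tm{E2} On each block we know the cosets of three pairwise complementary subgroups $H_1,H_2,H_3$. Choose an origin. Sums of elements from two different $H_i$ are obtained by intersecting cosets. If $a,b\in H_1$ and $b=b_2+b_3$ with $b_i\in H_i$, then $a+b$ is the point of $H_1$ in $a+b_2+H_3$. Addition in $H_2$ is similar.
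\end{enumerate}

For a section $H'/H$, take the Cayley scheme on $G/H$, give each block its own color, and apply the Weisfeiler--Leman algorithm (cf.~\cite[Section~5]{NP}). Translations permute the resulting relations. So their restrictions to the blocks all define the same S-ring over $H'/H$, the {\it local} S-ring $\cA[H'/H]$. It has the following property.
\begin{enumerate}
\tm{L} Let $Y$ be an $\cA$-subgroup with $Y\cap H'=H$, let $y\in Y$, and let $f\in\cA$ be $H$-invariant. Then the function $x\mapsto f(x+y)$ on $H'/H$ belongs to $\cA[H'/H]$.
\end{enumerate}
To see this, compose the matrix of $f$ between two blocks with the matching that $Y$ defines between them.

\subsection{Resolving a section.}
Let $T=H'/H$ be primitive. A pair $(U,L)$ of $\cA$-subgroups {\it fits} $T$ if $H\le U$, $L\le H'$ and $L\not\le U$. By primitivity, $H'\cap U=H$ and $H+L=H'$, so $T$ is perspective to $(U+L)/U$.

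\begin{definition}\label{res}
To {\it resolve} $T$ is to compute one of the following objects.
\begin{enumerate}
\tm{R1} A {\rm new set}: a subset of $G$ that is not an $\cA$-set and is obtained from the colored scheme without arbitrary choices.
\tm{R2} An exposure of $T$.
\tm{R3} A free pair $(U,L)$ fitting $T$. Its {\rm cells} are the blocks of $(U+H')/U$.
\tm{R4} The {\rm cells} of two free pairs $(U_1,L_2)$ and $(U_2,L_1)$ such that
$$
L_i\le U_i\cap H',\qquad H'=H+L_1+L_2,\qquad H=U_1\cap U_2\cap H',
$$
and the groups $(U_i+H')/U_i$ have equal order. The cells are the blocks of these two groups, given as one family without the labels $i=1,2$.
\end{enumerate}
\end{definition}

In (R4), the four subgroups need not be $\cA$-subgroups, and $T$ is naturally the direct product of the two groups $(U_i+H')/U_i$.

\section{Sylow subgroups with a large cyclic factor}\label{scyc}

In this section $P=Z\times B$, where $Z$ is cyclic of order $p^a$ and $|B|=p^b$. Let $Z_i\le Z$ have order $p^i$, with $Z_i=0$ for $i\le0$. An element has {\it level} $i$ if its $P$-component has order $p^i$. The elements of level at most $i$ form a subgroup $G_i$. If $x$ has level $i$, then $\grp x\ge Z_{i-b}$, and
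$$
\Gamma_rx=x+Z_{i-r}\qquad\text{for }r\ge\max(b,1).
$$

\subsection{Sections of large exponent.}
The next theorem is related to the results of Kochend\"orffer and Bercov on primitive groups (see~\cite{B}). The divisibility argument is of the kind used for difference sets by Turyn~\cite{T}.

\begin{theorem}\label{gap}
If $T=H'/H$ is primitive and $p^{6b+7}$ divides $|T|$, then some free pair fits $T$.
\end{theorem}
\begin{proof}
Let $j$ and $j'$ be the largest levels in $H$ and $H'$, and put $u=j+b$, $w=j'-b$. The $p$-part of $|T|$ is at most $p^{j'+b-j}$, so $w-u\ge3b+7$. An $\cA$-subgroup $Y\not\le G_u$ contains $Z_{j+1}$, which lies in $H'$ but not in $H$. Then $(Y\cap H')+H=H'$. Thus $Y$ has an element of level $j'$, and $Y\ge Z_w$.

Let $U$ be the largest $\cA$-subgroup of $G_u$, and $L$ the smallest one containing $Z_w$. The pair $(U,L)$ fits $T$, and every $\cA$-subgroup lies in $U$ or contains $L$. Put $r=b+3$.\smallskip

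{\it Claim. Every $\Gamma_r$-invariant $\cA$-set $S$ agrees outside $U$ with an $L$-invariant set.}\smallskip

A character sum over a $\Gamma_r$-orbit of level at least $w$ is divisible by $p^{w-r}$. By Lemma~\ref{cong} applied to $G_{w-1}$, the residue of $\wh{1_S}(\chi)$ modulo $p^{w-r}$ depends only on $\chi|_U$. Choose a representative of each residue, and define $g$ by letting $\wh g(\chi)$ be the representative of $\wh{1_S}(\chi)$. Then $g\in\cA\cap V(U,0)$. For $h=1_S-g$, the function $\wh h$ is $\Gamma_r$-invariant and divisible by $p^{w-r}$. For $z\in Z_{u+1}$,
$$
h(x+z)-h(x)=\frac1n\sum_{\chi(z)\ne1}\wh h(\chi)\bigl(\overline{\chi(x+z)}-\overline{\chi(x)}\bigr).
$$
Each $\Gamma_r$-orbit of characters in this sum is a coset of a $p$-group of order at least $p^{a-u-r}$. Since $(w-r)+(a-u-r)-(a+b)\ge1$, the difference lies in $I=(p/|Q|)\,\mZ[e^{2\pi i/n}]$. Hence the $\cA$-set $\{x:h(x)\in1+I\}$ is invariant under $Z_{u+1}$, and therefore under $L$. It agrees with $S$ outside $U$, which proves the claim.\smallskip

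Now let $S$ be a basic set outside $U$, and let $x\in S$ have the least level $i$. For $t\ge r$, the group $\Gamma_t$ is the Frattini subgroup of $\Gamma_{t-1}$. So by (S3),
\begin{equation}\label{frat}
\Gamma_{t-1}x\subseteq\Gamma_tS\quad\Rightarrow\quad\Gamma_{t-1}S=S.
\end{equation}
If $i\le w$, then the claim gives $\Gamma_{r-1}x\subseteq(x+L)\setminus U\subseteq\Gamma_rS$. By~\eqref{frat}, the claim applies to $S$ itself. If $i>w$, put $t=i-u-1\ge r$. The set $\Gamma_tS$ is invariant under $Z_{u+1}$, hence under $L$, and so contains $x+Z_{u+2}=\Gamma_{t-1}x$. By~\eqref{frat}, $S=\Gamma_tS$ is $L$-invariant.
\end{proof}

\subsection{Cyclic Sylow subgroups.}
Let $U_j$ be the largest $\cA$-subgroup of $G_j$, and $L_j$ the smallest $\cA$-subgroup containing $Z_j$. The structural part of the next theorem has predecessors in \cite{M93,LM} for cyclic $G$, and in~\cite{EKP} for $|P|=p$.

\begin{theorem}\label{cyc}
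Let $p$ be odd, $P$ cyclic, and $0\le j<a$.
\begin{enumerate}
\tm{1} The pair $(U_j,L_{j+1})$ is free for $\cR$.
\tm{2} If it is not free for $\cA$, then $(U_j+L_{j+1})/U_j$ has order $p$ and can be exposed in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $S$ be an $\cR$-set and $Z_1=\grp z$. Put $f_0(x)=1_S(x)-1_S(x+z)$ on $Q$, and $f_0=0$ elsewhere. For $x\in Q$, we have $f_0(x)\equiv|S\cap(x+P)|$ modulo $p$. As $f_0$ has values $0,\pm1$, (S5) gives $f_0\in\cR\cap V(U_0,0)$. The function $1_S-f_0$ is invariant under $Z_1$, and hence under $L_1$. If $L_1\ge Z_{j+1}$, we are done. Otherwise $L_1\le U_j$, and we apply induction to $G/L_1$.

(2) Take a basic set $S$ with $1_S\notin V(U_j,0)+V(G,L_{j+1})$. Then $\rad(S)\le U_j$ and $L_{j+1}\le\grp S$. Passing to $\grp S/\rad(S)$ replaces our section by a perspective one. So, after shifting $j$, assume that $\grp S=G$ and $\rad(S)=0$.

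By (1), $\Gamma S\ne S$, so the least level $i$ in $S$ is positive. The group $\Gamma_i$ fixes $S$, but $\Gamma_{i-1}$ does not; for $i\ge2$ this is because $Z_1\not\le\rad(S)$. It follows that the elements of $S$ of level greater than $i$ form a union of $Z_1$-cosets, and that each $P$-coset contains fewer than $p$ elements of $S$ of level~$i$. Choose $x\in S$ of level $i$ and $\sigma\in\Gamma_{i-1}$ with $\sigma S\ne S$. Put $d=1_S-1_{\sigma S}$.

By Lemma~\ref{cong}, $\wh{1_S}(\chi)\bmod p$ depends only on $\chi|_{U_i}$. Suppose that $U_i\le G_{i-1}$. Then $\sigma$ fixes $U_i$ pointwise, and $p$ divides $\wh d$. Since $\sigma x-x\in Z_1$, only characters faithful on $P$ contribute to the Fourier expansion of $n(d(x)-d(\sigma x))$. Each $\Gamma$-orbit of them contributes the trace from $\mZ[\zeta_n]$ to $\mZ[\zeta_{|Q|}]$ of a multiple of $p(1-\zeta_p)$, where $\zeta_k$ is a primitive $k$th root of unity. Such a trace is divisible by $p^{a+1}$. This is impossible, because $d(x)-d(\sigma x)=2$.

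Thus $Z_i\le U_i$. By~\eqref{frob}, the support of $1_S^{*p}\bmod p$ is an $\cA$-set in $G_{i-1}$ containing $px$. So the $Q$-component of $x$ lies in $U_{i-1}$, whence $x\in U_i$ and $S\subseteq U_i$. Therefore $a=i$, and all elements of $S$ have level $i$. Now~\eqref{frob} shows that every $p^eS$ is an $\cA$-set. Hence all $G_e$ are $\cA$-subgroups, and our section is $G_{j+1}/G_j$.

Next, $Z_1$ is an $\cA$-subgroup. Indeed, let $\wh\rho$ be the average of $|\wh d|^2$ over $\Gamma$. Then $\rho\in\cR$, and $\wh\rho$ vanishes on $P^\bot$. If $\chi$ is nontrivial on $L_1\cap Q$, then by (1) the value $\wh\rho(\chi)$ depends only on $\chi|_Q$, and so is zero. Thus $d$, and with it $S$, is invariant under $L_1\cap Q$. Since $L_1\le G_1$, we get $L_1=Z_1$.

If $i=1$, then $G=Z_1\times Q$, and (L) and (E1) expose $Z_1$. Let $i\ge2$. For $y\in S$, the sets $S$ and $\sigma S$ define two matchings between any two $Z_1$-cosets with difference $y+Z_1$. They differ by the nonzero translation $(\sigma-1)y\in Z_1$. This exposes $Z_1$, and hence $G_1/G_0$. The matchings identify the translation groups of all $Z_1$-cosets, because $\grp S=G$. Adding the above translations along paths, we compute the homomorphism $\sigma-1:G\to Z_1$. This exposes $G_i/G_{i-1}$.

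Finally, for $0<j<i-1$ take a basic set $S'\subseteq p^{i-j-1}S$. It has level $j+1$ and fewer than $p$ points in each $P$-coset. So $\Gamma S'\ne S'$ and $\rad(S')\le Q$. The above argument for $S'$ exposes $\grp{S'}/p\grp{S'}$, which is perspective to $G_{j+1}/G_j$.
\end{proof}

\section{Recovering an affine plane}\label{splane}

In this section and the next, $P=\mF_p^2$ and $p\ge p_0$, where $p_0$ is a sufficiently large absolute constant. A {\it line} is a subgroup of $P$ of order $p$.

\begin{theorem}\label{plane}
Let $\cA$ be an S-ring over $P$. Then $P$ can be exposed in polynomial time if
\begin{enumerate}
\tm{a} some $\cA$-set is a union of $k$ lines, $3\le k\le p-2$, or
\tm{b} $P\setminus\{0\}$ is a rational class but not a basic set.
\end{enumerate}
\end{theorem}

Isomorphisms of the graphs in case (a) are studied in~\cite{MPY}. Our proof uses invariant spaces of polynomial functions, an idea due to Wielandt~\cite{W69}.

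A function $P\to\mF_p$ is identified with its reduced polynomial. The sum over $P$ of a polynomial of degree less than $2p-2$ is zero. A space of functions is {\it invariant} if it is preserved by translations and scalars. If its degree is less than $p-1$, then it is spanned by forms and closed under partial derivatives. Products of spaces are spanned by pointwise products, and orthogonality refers to $\sum_zg(z)h(z)$. In this section, a space is given to the algorithm by a basis of functions on the vertices.

\begin{lemma}\label{lin}
Given an invariant space $N$ with $1\le\deg N\le(2p-4)/3$, one can find a nonconstant affine function in polynomial time.
\end{lemma}
\begin{proof}
Affine functions are orthogonal to $N^3$. So we may replace $N$ by $N\cap(N^3)^\bot$ and assume that $N^2$ is orthogonal to itself. The elements of $N$ are polynomials in the linear forms that lie in $N$.

Call a linear form $\lambda\in N$ {\it bad} if the polynomial $\lambda^p$ is a sum of products of pairs of elements of $N$. The bad forms make up a subspace. Suppose that independent forms $x,y$ are bad. By Euler's identity,
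$$
x^p=xw_1+yw_2,\qquad y^p=yw_3+xw_4
$$
with forms $w_i\in N^2$ of degree $p-1$. Then $w_2=xu$, $w_1=x^{p-1}-yu$, $w_4=yu'$ and $w_3=y^{p-1}-xu'$ for some forms $u,u'$ of degree $p-2$. Hence
$$
w_1w_3-w_2w_4=x^{p-1}y^{p-1}-x^pu'-y^pu
$$
has sum $1$ over $P$, a contradiction.

For a point $z$, put $I_z=\{g\in N:g(z)=0\}$. A linear functional on $N$ is {\it tangent at $z$} if it vanishes on the constants and on $N\cap I_z^2$. By Euler's identity, all forms in $N$ of degree at least $2$ lie in $I_0^2$. A linear form $\lambda$ lies in $I_0^2$ exactly when it is bad. Indeed, only the component of degree $p$ can represent $\lambda$, and a form of degree $p$ is determined by its values. So the tangent functionals at $z$ are the derivatives at $z$ in the directions killed by all bad forms.

If there is a bad form $x\ne0$, then the common kernel of all tangent functionals consists of the polynomials in $x$ of degree at most $s$, for some $1\le s\le p-3$. Replace $N$ by this kernel. If $2s\ge p$, replace it further by its orthogonal complement in the space of functions on its $p$ common level sets; this has degree $p-2-s$. Thus we may assume that there are no nonzero bad forms.

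Compute the space $\fg$ of linear maps $\xi:N\to N$ such that $g\mapsto(\xi g)(z)$ is tangent at $z$ for every $z$. These are the vector fields $a\partial_x+b\partial_y$ preserving $N$, where $a,b\in N$; the second term is omitted if $N\subseteq\mF_p[x]$. The space $\fg$ contains the constant fields, is graded, and is closed under differentiation of coefficients. By~\cite{Ro}, a minimal $\fg$-submodule of $N/\mF_p$ can be found in deterministic time polynomial in $p$ and $\dim N$. We show that it consists of affine functions.

Every nonzero submodule contains a nonzero linear form. So we are done if all fields in $\fg$ have affine coefficients. Otherwise $\fg$ contains a homogeneous quadratic field $\xi\ne0$. It raises degrees, so $\xi^j$ kills the linear forms of $N$ for $j=\deg N<p$. In one variable this is impossible, since $(x^2\partial_x)^jx=j!\,x^{j+1}$.

In two variables, work over the algebraic closure. The field $\xi$ is tangent to some line through $0$, and vanishes on it by the one-variable case. Taking this line to be $x=0$, write
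$$
\xi=x(\alpha x+\beta y)\partial_x+x(\gamma x+\varepsilon y)\partial_y.
$$
From $\xi^jx\equiv x(\beta y)^j\pmod{x^2}$ we get $\beta=0$. Then $\xi^jx=j!\,\alpha^jx^{j+1}$ gives $\alpha=0$, and $\xi^jy=(\varepsilon x)^{j-1}\xi y$ gives $\varepsilon=0$. So $\xi=\gamma x^2\partial_y$, and $x$ may be taken over $\mF_p$.

All quadratic fields in $\fg$ are proportional, because $\gamma x^2\partial_y+\gamma'y^2\partial_x$ with $\gamma\gamma'\ne0$ vanishes on no line. By differentiation, all homogeneous fields of degree at least $2$ kill $x$. If $\eta\in\fg$ is linear, then $[\xi,\eta]\in\fg$ kills $x$, so $\eta x\in\mF_px$. Thus $x$ spans a submodule of $N/\mF_p$. Applying $\xi$ and $\partial_x$, we see that every nonzero submodule contains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
{\it Case} (a). Passing to the complement, assume that $k\le(p+1)/2$. Let the lines $\ell_i$ be the kernels of $\lambda_i=y-a_ix$, and put $f=\sum_i1_{\ell_i}\in\cA$.

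First let $3k\le p+3$. For $0\ne z\in\ell_1$, let $Y$ be the set of points $v$ with $f(v)f(v-z)\ne0$. We claim that a rational-valued function $h=f*g$ supported on $Y$ is a multiple of $1_{\ell_1}$, which is itself such a function. Otherwise, we may take $h$ integral, nonzero modulo $p$, and with sum zero. Then $h$ sums to zero on every coset of each of the other $p+1-k$ lines. So modulo $p$ it is orthogonal to all polynomials of degree at most $p-k$. Each point of $Y\setminus\ell_1$ is an intersection $\ell_i\cap(z+\ell_j)$ with $i,j\ge2$. A product of $1+2(k-2)\le p-k$ affine functions vanishes on all of $Y$ except that point. Hence $h\bmod p$ is supported on $\ell_1$, and the sums over transversal cosets show that it is zero. This proves the claim. Thus linear algebra finds the cosets of all $\ell_i$, and (E2) applies.

Now let $3k\ge p+4$. Modulo $p$, we have $f=k-\sum_i\lambda_i^{p-1}$. Let $W$ be spanned by the differences of translates of $f$, that is, by its derivatives of positive order. It contains each $\lambda_i^{k-1}$, and hence all forms of degree $k-1$. The invariant space $N=(W^2)^\bot$ contains the affine functions. We show that $\deg N\le p-k$, so that Lemma~\ref{lin} applies.

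Otherwise, taking differences gives an element of $N$ of degree exactly $p-k+1$. Let $g$ be its leading form. It is orthogonal to $r\partial_xf$ and $r\partial_yf$ for every form $r$ of degree $k-1$. Put $x=1$ in $g$ and $r$. The sum of $\lambda_i^{p-2}gr$ over $P$ equals $(gr)'(a_i)$, so
$$
\sum_i(gr)'(a_i)=\sum_ia_i(gr)'(a_i)=0\qquad(\deg r\le k-1).
$$
Replacing $r$ by $yr$ in the first sum gives $\sum_i(gr)(a_i)=0$ for $\deg r\le k-2$. The first equation now reads $\sum_ig'(a_i)r(a_i)=0$, whence $g'(a_i)=0$ for all $i$. The second, for $r=y^{k-1}$, gives $\sum_ig(a_i)a_i^{k-1}=0$, whence $g(a_i)=0$ for all $i$. So $g$ has $k$ double roots, although its degree is less than $2k$. This is a contradiction.\smallskip

{\it Case} (b). Let $e$ be a prime dividing the number of basic sets in $P\setminus\{0\}$, and put $t=(p-1)/e$. Scalars permute these sets transitively. So we can compute a function $F:P\to\mF_p$, constant on basic sets, with $F^e=1-\delta$ and $F(\lambda v)=\lambda^tF(v)$. For $0<j<e$, the function $F^j$ is either a form of degree $jt$, which we call {\it low}, or has degree $jt+p-1$.

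The convolution algebra is $\mF_p[u,v]/(u^p,v^p)$, and the $s$th power of its radical consists of the functions of degree at most $2p-2-s$. The function $F^j*F^{e-j}$ is constant off $0$ and has sum zero, so it is constant. If neither factor were low, its lowest term would be a nonzero form of degree $p-1$ in $u,v$. Hence one factor is low.

In particular $e\ne2$, since $1-\delta$ has degree $2p-2$. The function $F^{(e+1)/2}$ is low exactly when its convolution square is zero. So we can find a low function $F_0$ among $F^{(e\pm1)/2}$. Its degree $t_0$ is at most $2(p-1)/3$, and is at least $2$ because $F_0$ vanishes only at $0$. Lemma~\ref{lin} applies to the span of the differences of its translates.\smallskip

{\it The second coordinate.} In the cases that remain, we have found an affine function. Change coordinates so that it is $x$. We can compute a set
$$
D=\{(w,wb):w\ne0,\ b\in B\},\qquad\varnothing\ne B\subsetneq\mF_p.
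$$
In case (a), take the nonzero points of the lines $\ell_i\ne\ker x$. In case (b), take a level set of $F_0/x^{t_0}$; this function is not constant because $F_0(0,1)\ne0$.

Next, (E1) applies on $\ker x$. In case (b), use $F_0$. In case (a), count the walks of $p$ steps in $D$, each increasing $x$ by $1$; this gives $1_B^{*p}$. If that function were constant off $0$, then $\beta=\sum_{b\in B}\zeta_p^b$ would have a rational $p$th power. Since $[\mQ(\beta):\mQ]<p$, the number $\beta$ would be a rational multiple of a $p$th root of unity. This contradicts $2\le|B|\le p-2$.

Thus we have an affine coordinate $y$ on $\ker x$. For $z\notin\ker x$, average $y$ over $(z+D)\cap\ker x$. The result is $y(z)-x(z)|B|^{-1}\sum_{b\in B}b$, a second affine coordinate on $P$.
\end{proof}

\section{Structure of S-rings with a Sylow subgroup $C_p\times C_p$}\label{ssq}

Let $G=P\times Q$ with $P=\mF_p^2$ and $p\ge p_0$. Let $U$ be the largest $\cA$-subgroup of $Q$, and $L=P\times M$ the smallest $\cA$-subgroup containing $P$. Put $T^*=(U+L)/U$. In the dual S-ring, the roles of $U$, $L$ and a line $\ell$ are played by $L^\bot$, $U^\bot$ and the annihilator of $\ell$ in $\wh P$.

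\subsection{Slices.}
Every $f\in\cR$ has a unique expansion
$$
f=1_P\otimes f_\infty+\sum_\ell1_\ell\otimes f_\ell
$$
with functions $f_\infty,f_\ell$ on $Q$. The {\it slice} $f^\ell=f_\infty+f_\ell$ is the function $x\mapsto f(x+v)$ for $0\ne v\in\ell$. For an $\cR$-set $S$, the support of the slice of $1_S$ is denoted by $S^\ell$. If $\chi_\ell\in\wh P$ has kernel $\ell$ and $\psi\in\wh Q$, then
\begin{equation}\label{four}
\wh f(\chi_\ell\psi)=p\,\wh{f_\ell}(\psi).
\end{equation}
In particular, $(f*g)_\ell=p\,f_\ell*g_\ell$. Dually, the coefficient of $\wh f$ at the annihilator of $\ell$ is $p\,\wh{f^\ell}$.

Let $x\in Q\setminus U$. By (S5), a rational class meets $x+P$ in a multiple of $p$ points. Hence the classes either do not split $x+P$, or split it into $x+\ell$ and its complement. Let $D_\ell$ be the set of all $x$ of the second kind for the line $\ell$. The sets $D_\ell$ are disjoint, $f_\ell$ is supported on $U\cup D_\ell$, and $f_\infty(x)$ is the value of $f$ on most of $x+P$.

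Dually, there are disjoint sets $\wh D_\ell\subseteq\wh Q\setminus M^\bot$ such that $\wh{f^\ell}$ is supported on $M^\bot\cup\wh D_\ell$. Thus for $f,g\in\cR$,
\begin{equation}\label{ind}
f^\ell*g^m\text{ is $M$-invariant whenever }\ell\ne m.
\end{equation}

\begin{lemma}\label{sub}
If some $f\in\cR$ satisfies $f_\ell=1_{D_\ell}$ outside $U$, then $U\cup D_\ell$ is a subgroup.
\end{lemma}
\begin{proof}
Add to $f$ a large multiple of $1_U$, so that $f_\ell$ is positive on $U\cup D_\ell$. The function $p\,f_\ell*f_\ell=(f*f)_\ell$ is supported on the same set.
\end{proof}

\subsection{The section $T^*$.}
The following lemma applies to $T^*$ when $M\not\le U$.

\begin{lemma}\label{net}
Let $U=0$ and $M=Q\ne0$. Then the complement of the largest rational class is the union of $\{0\}$ and pairwise complementary subgroups $\ell+Q_\ell$. Here $Q_\ell\le Q$, and $\ell$ runs over some set $\Lambda$ of lines. If $|\Lambda|\ge3$, then $G$ can be exposed in polynomial time.
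\end{lemma}
\begin{proof}
Put $N=|Q|$. For an $\cR$-set $S$ and $f=1_S$, let $F$ be the set of $x\in Q\setminus\{0\}$ with $f_\infty(x)=1$. Suppose that $\varphi=|F|$ satisfies $1\le\varphi\le N/2$. Put $s_\ell=|S^\ell|$. By~\eqref{ind},
$$
|S^\ell\cap S^m|=s_\ell s_m/N\qquad(\ell\ne m).
$$
If three sets $D_\ell$ were empty, two slices would be equal and nonconstant, contrary to this equation. Hence $N\ge p$.

Below, the constants in $O(\cdot)$ are absolute. By averaging, there are two lines $\ell,m$ with $f^\ell(0)=f^m(0)=\eta$ such that $|D_\ell|=O(N/p)$ and $|D_\ell\cap F|=O(\varphi/p)$, and likewise for $m$. Then
\begin{equation}\label{ss}
s_\ell s_m/N=\eta+|F\setminus(D_\ell\cup D_m)|\ge\varphi\,(1-O(1/p)).
\end{equation}
Since $s_\ell,s_m\le\varphi+O(N/p)$ and $\varphi\le N/2$, this gives $\varphi=O(N/p)$. So $s_\ell,s_m=O(N/p)$, and~\eqref{ss} gives $\varphi=O(s_\ell/p)$ and $\varphi=O(s_m/p)$.

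Let $\Sigma_\ell$ be the set of $\psi\in\wh Q$ such that $\chi_\ell\psi$ lies in the dual rational class of $\chi_\ell$. The function $f^\ell-1_F$ differs from $f_\ell$ only at $0$. By~\eqref{four}, its Fourier transform equals $s_\ell-\varphi$ throughout $\Sigma_\ell$. Parseval's identity yields
$$
|\Sigma_\ell|\le\frac{N(s_\ell+\varphi)}{(s_\ell-\varphi)^2}=\frac N{s_\ell}\,(1+O(1/p)).
$$
The dual of~\eqref{ind} gives $|\Sigma_\ell||\Sigma_m|\ge N$. Hence $s_\ell s_m/N\le1+O(1/p)$. By~\eqref{ss}, it follows that $\varphi=1$, $\eta=0$ and $s_\ell s_m=N$.

This holds for every $S$ with $1\le\varphi\le N/2$. So one class $S_0$ contains most of $x+P$ for all $x\ne0$, with at most one exception $x_0$. From now on, let $S=G\setminus S_0$.

Suppose that $x_0$ exists, and take $\ell,m$ as above. Neither $D_\ell$ nor $D_m$ contains $x_0$, so both become subgroups on adding $0$, by Lemma~\ref{sub}. By~\eqref{ind}, each $y\in D_\ell$ is a sum $u+u'$ with $u\in D_\ell\cup\{x_0\}$ and $u'\in D_m\cup\{x_0\}$. Necessarily $u=x_0$, which leaves at most two possibilities for $y$. Then $s_\ell\le3$, contrary to $1=O(s_\ell/p)$.

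Thus there is no exception, and every $Q_\ell=D_\ell\cup\{0\}$ is a subgroup. The set $S^\ell$ is $Q_\ell$ or $D_\ell$. If $S^\ell=D_\ell\ne\varnothing$, then $\wh{f^\ell}$ has no zeros. So the other slices are constant, and hence zero. Then $\ell=\rad(S\setminus\{0\})$ is an $\cA$-subgroup, which is impossible as $\ell\setminus\{0\}\subsetneq S_0$. So each nonempty $S^\ell$ equals $Q_\ell$. By~\eqref{ind}, these subgroups are pairwise complementary in $Q$.

Let $k=|\Lambda|\ge2$ and $|Q_\ell|=t$ for $\ell\in\Lambda$. Then $k-1\le\min(p,t)$ and $t\ne p$, so $(k-1)^2<pt$. In particular $|S|<|G|/2$, which is also clear for $k\le1$. For $k\ge3$, we use the usual reconstruction of a net (cf.~\cite{Mi}). Let $0\ne z\in\ell+Q_\ell$ and $Y=S\cap(z+S)$. The set $Y$ consists of $\ell+Q_\ell$ and $(k-1)(k-2)$ further points. For $y\in Y$, the number $|Y\cap(y+S)|$ is at least $pt$ if $y\in\ell+Q_\ell$, and at most $(k-1)^2$ otherwise. So we can find the cosets of these subgroups and apply (E2).
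\end{proof}

\subsection{Special lines.}
We define a set $\Lambda$ of {\it special} lines. If $M\not\le U$, it is the set given by Lemma~\ref{net} for $T^*$.

Let $M\le U$, so that $T^*\cong L/M\cong P$, and put $\cP=\cA[L/M]$. If Theorem~\ref{plane} applies to $\cP$, it exposes $T^*$. Otherwise one rational class of $\cP$ contains the nonzero points of at least $p-1$ lines. Call $\ell$ special if
\begin{enumerate}
\tm{i} it is one of the at most two remaining lines, or
\tm{ii} $D_\ell\ne\varnothing$ for the S-ring on $G/U$, or
\tm{iii} some slice $f^\ell$, $f\in\cR$, is not constant on $M$.
\end{enumerate}
Conditions (ii) and (iii) are dual to each other.

The cosets of these lines in $T^*$ can be computed. In (i), they are the maximal cliques of the Cayley graph of the remaining lines. In (ii), they are the sets of size $p$ in which a $P$-coset of $G/U$ meets the neighborhood of an outside point with respect to a rational class. For (iii), let $0\ne v\in\ell$. Apply the matrices of all $f\in\cR$ between the cosets $M$ and $v+M$ to the vectors with sum zero. The images span a space $W_v$ of functions on $M$, which depends only on $\ell$ and is nonzero exactly when (iii) holds. By~\eqref{ind}, the spaces for different lines are orthogonal. So comparing the spaces $W_v$ identifies these lines.

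Thus $T^*$ can be exposed whenever $|\Lambda|\ge3$. {\it In the rest of this subsection, assume that $|\Lambda|\le2$ and that, if $M\le U$, Theorem~\ref{plane} does not apply to $\cP$.} A line is {\it ordinary} if it is not special. A point is ordinary if its $P$-component generates an ordinary line.

\begin{lemma}\label{ord}
For each $f\in\cR$, the slices at all ordinary lines are equal and $M$-invariant.
\end{lemma}
\begin{proof}
Let $S$ be a rational class outside $U$, let $f=1_S$, and let $F$ be the set of $x\in Q\setminus U$ with $f_\infty(x)=1$. Suppose that
\begin{equation}\label{hyp}
|S^\ell|\le2|F|\quad\text{for all ordinary }\ell.
\end{equation}
We claim that if $S$ has an ordinary point, then it fills more than half of every $L$-coset that it meets. Indeed, $F\ne\varnothing$. Let $h$ be the sum of the ordinary slices, and let $e$ denote averaging over $M$. The functions $f^\ell-ef^\ell$ have disjoint Fourier supports, so
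$$
\|h-eh\|^2=\sum_{\ell\notin\Lambda}\|f^\ell-ef^\ell\|^2\le2(p+1)|F|.
$$
On $F$ we have $h\ge p-2$. If the claim failed, (S2) would give $eh\le p^2/(2p-2)$ everywhere. Then $(p/2-3)^2\le2(p+1)$, which is false. Consequently, if~\eqref{hyp} holds for all classes outside $U$ that meet an $L$-coset, then the ordinary points of this coset lie in one class.

Let $M\not\le U$, and let $S\subseteq U+L$ have an ordinary point. Its image in $T^*$ is the largest class. Let $S$ have $\lambda$ points in each $U$-coset that it meets, and put $N=|T^*|/p^2\ge2$. Summing $f$ over $U$-cosets, we find $|S^\ell|=\lambda N$ for ordinary $\ell$, and $|F|=\lambda(N-1)$. So~\eqref{hyp} holds inside $U+L$.

This argument used only that the ordinary points of $T^*$ lie in one class. By~\eqref{four}, the ordinary characters of $T^*$ have the same property: on $T^*$, the coefficients at ordinary lines are equal and are supported at $0$. So by duality, all ordinary characters in $U^\bot$ lie in one class. Now let $S$ lie outside $U+L$, and let $\ell$ be ordinary. Then $\wh f$ is constant on $\chi_\ell(U+L)^\bot$ and has average zero there. Hence
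$$
|S^\ell|-|F|=\wh f(\chi_\ell)/p=0.
$$
Thus~\eqref{hyp} always holds, and the lemma follows in this case.

Let $M\le U$. For $S$ outside $U+L$ and ordinary $\ell$, the failure of (ii) gives $\wh f(\chi_\ell)=0$, and again~\eqref{hyp} holds. So the lemma is true on $Q\setminus U$, and $D_\ell=\varnothing$. Dually $\wh D_\ell=\varnothing$, so all ordinary slices are $M$-invariant. To compare them on $U$, we may therefore average $f$ over $M$. They are then equal by (L) with $Y=U$ and the failure of (i).
\end{proof}

By Lemma~\ref{ord}, $D_\ell=\varnothing$ for ordinary $\ell$, and the functions $f_\ell$ for these $\ell$ are equal. By~\eqref{four}, the lemma therefore holds for the dual S-ring too, with the same set $\Lambda$.

Let $R_0$ be the union of the rational classes without ordinary points. By Lemma~\ref{ord} and (S2), any other class contains all ordinary points of every $L$-coset that it meets. So Lemma~\ref{sub} applies to $1_{R_0}$. Using also its dual, we get for $\ell\in\Lambda$ the subgroups
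$$
U_\ell=\ell+(U\cup D_\ell),\qquad L_\ell=\ell+M_\ell,\quad\text{where }M_\ell^\bot=M^\bot\cup\wh D_\ell.
$$
Every slice $f^\ell$ is $M_\ell$-invariant. Let $g$ be the common ordinary slice of $f\in\cR$. Outside $U$, the function $f$ agrees with $1_P\otimes g+\sum_{\ell\in\Lambda}1_\ell\otimes(f^\ell-g)$. Therefore
\begin{equation}\label{dec}
\cR\subseteq V(U,0)+\sum_{\ell\in\Lambda}V(U_\ell,L_\ell)+V(G,L).
\end{equation}

Put $R=U\cup\bigcup_{\ell\in\Lambda}U_\ell$. This set equals $R_0$ if $M\not\le U$, and is obtained from $R_0$ by adding the sets $U+\ell$ otherwise. So it can be computed, and it is either a new set or an $\cA$-set. {\it Assume the latter.} The slices of $1_R$ show that $L_\ell\le U_\ell$. When there are two special lines, we index them by $1$ and $2$; then
$$
U_1\cap U_2=U,\qquad L_1+L_2=L.
$$

\begin{lemma}\label{split}
\begin{enumerate}
\tm{1} If an $\cA$-subgroup $Y$ meets $P$ in a line $\ell$, then $\ell\in\Lambda$, $L_\ell\le Y\le U_\ell$, and $U_\ell$ and $L_\ell$ are $\cA$-subgroups.
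\tm{2} Let a rational class outside $R\cup Q$ meet $x+L$, where $x\in Q$. Then $x+M$ is contained in $U$ or in one of the $U_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first two assertions follow from the slices of $1_Y$. The $\cA$-set $R_0\cup(U+Y)$ lies between $U_\ell$ and $R$, and the union of the $Y$-cosets contained in it is $U_\ell$. The assertion on $L_\ell$ is dual.

(2) By~\eqref{dec}, the class contains $(x+L)\setminus R$, so $x+M\subseteq R$. This suffices unless $|\Lambda|=2$. Let $x\in U_1$, say, and $M\not\le U_1$. Take $y\in M_2\setminus U_1$. The set $x+y+M_1$ avoids $U_1$, so it lies in $U_2$. Hence $x+M\subseteq U_2$.
\end{proof}

\subsection{Resolving the primitive sections.}

\begin{theorem}\label{sq}
Every primitive section $T=H'/H$ of order divisible by $p$ can be resolved in polynomial time.
\end{theorem}
\begin{proof}
By primitivity, $(H'\cap L)+H=H'$ and $H'\cap U\le H$. So intersecting with $L$ and then adding $U$ takes $T$ by perspectivities to a subsection of $T^*$. We are therefore done if $T^*$ is exposed or $R$ is a new set. Thus the assumptions of the previous subsection are in force.

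Write $\cA=\cR\oplus\cN$, where $\cN$ consists of the functions with zero average over $\Gamma$. They vanish on every rational class that meets $Q$. By Lemma~\ref{split}(1), and since $R$ is an $\cA$-set, there are three cases.\smallskip

{\bf Case 1:} $\Lambda=\varnothing$. The pair $(U,L)$ fits $T$ and is free for $\cR$. Let $0\ne f\in\cN$. By Lemma~\ref{split}(2) and its dual, $M\le U$ and $f\in V(U+L,M)$. But now $\cP$ has only two basic sets, so (L) shows that $f$ is $\Gamma$-invariant, a contradiction. Hence $\cA=\cR$, and we have (R3).\smallskip

{\bf Case 2:} $\Lambda\ne\varnothing$, and all $U_\ell$, $L_\ell$ are $\cA$-subgroups. Then $p^2\nmid|T|$. If $\Lambda=\{\ell\}$, then $(U,L_\ell)$ or $(U_\ell,L)$ fits $T$. If $|\Lambda|=2$, then $(U_2,L_1)$ fits $T$ for a suitable numbering. Denote the fitting pair by $(U^*,L^*)$. By~\eqref{dec}, it is free for $\cR$.

By Lemma~\ref{split}(2), a function in $\cN$ is a sum of functions in $\cN$ supported on some $U_\ell$, or on some $U_\ell+L$ with $M\le U_\ell$. Decompose those of the second kind by the dual statement. This uses averaging over subgroups of $L$, which keeps the support in $U_\ell+L$. So $\cN$ lies in the span of the functions in $\cA$ that belong to spaces of three types:
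$$
V(U_\ell,0),\qquad V(G,L_\ell),\qquad V(U_\ell+L,M_m)\ \text{ with }M\le U_\ell,\ M_m\le U.
$$
In the third type, $M_m=L_m\cap U$ is an $\cA$-subgroup.

We may assume that $\ell\ne m$ in the third type. To see this, consider the section $(U_\ell+L)/M_\ell$, in which $\ell$ is a subgroup of the S-ring. If there is a second special line $\ell'$, then $M\le U$, and the functions supported on $U+L$ are of the third type for $(\ell',\ell)$. Let $S$ be a basic set of the section outside $U_\ell$, and also outside $U+L$ if $\ell'$ exists. By~\eqref{dec}, the set $\Gamma S$ is $\ell$-invariant. The $\Gamma$-orbits of $S$ and of its image $\overline S$ modulo $\ell$ have lengths dividing $p-1$. So $p$ divides $|S|/|\overline S|$, and $S$ is $\ell$-invariant. Thus $1_S$ is of the second type.

Now let $Y'/Y$ be a section with Sylow $p$-subgroup of order $p$, where $Y\le U^*$ and $L^*\le Y'$. Put $\cC=\cA[Y'/Y]$. We claim that we obtain (R1) or (R2) unless
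\begin{equation}\label{cov}
\cC\subseteq V(U^*,0)+V(G,L^*).
\end{equation}
Let $(U'/Y,L'/Y)$ be the pair of Theorem~\ref{cyc} for $\cC$ and $j=0$. If $U'$ or $L'$ is not an $\cA$-subgroup, it is a new set. Otherwise $U'\le U^*$ and $L'\ge L^*$, by Lemma~\ref{split}(1) and the choice of $U$ and $L$. If the pair is free for $\cC$, then~\eqref{cov} holds. If not, the section $(U'+L')/U'$ has order $p$ and is exposed. It equals $(U'+L^*)/U'$ and is perspective to $(U^*+L^*)/U^*$. This proves the claim.

If $\Lambda=\{\ell\}$, apply the claim to $U_\ell/0$ when $U^*=U$, and to $G/L_\ell$ when $U^*=U_\ell$. If $|\Lambda|=2$, apply it to $U_1/0$ and $G/L_2$. This disposes of the first two types. For the third type,
$$
(U_\ell+L)/M_m=U_\ell/M_m\times L_m/M_m.
$$
One factor contains $L_1$, and the other lies in $U_2=U^*$. Apply the claim to the former, and use (L). We conclude that either (R1) or (R2) is obtained, or $(U^*,L^*)$ is free for $\cA$.\smallskip

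{\bf Case 3:} $|\Lambda|=2$, and no $\cA$-subgroup meets $P$ in a line. Then $T$ is perspective to
$$
T^*=(U+L_1)/U\times(U+L_2)/U.
$$
For $z\in U_i\setminus U$, we have $R\cap(z+R)=U_i$. So on each coset of the $\cA$-subgroup $W=U_1+U_2$ we can find the partitions into $U_1$-cosets and $U_2$-cosets, up to their order. If the two factors of $T^*$ have different orders, then the smaller one gives a new set. Assume that the orders are equal.

Let $M\not\le U$. Then $M_i\not\le U$ and $M\not\le U_i$ for $i=1,2$. By~\eqref{dec}, the class of $z\in U_i\setminus U$ contains $(z+L_i)\setminus U$, so it meets $Q$. The classes outside $R$ meet $Q$ by Lemma~\ref{split}(2). Hence $\cA=\cR$, and~\eqref{dec} gives (R4).

Let $M\le U$. By~\eqref{dec}, the rational classes outside $W$ are $L$-invariant, so they meet $Q$ and are basic. For each $i$, add $U_i$ to the S-ring on $W$ and resolve its section $(M+\ell_i)/M$. Whenever a new set appears, add it to this auxiliary S-ring and repeat. In the algorithm, this is done separately for each $W$-coset and each of its two partitions; the results on different cosets are translates of each other. Case 3 cannot recur, because $U_1$ and $U_2$ are now subgroups of the S-ring.

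So for each $i$ we obtain either an exposure or, by Case 2, a free pair $(U'_{3-i},L'_i)$ with
$$
U_{3-i}\le U'_{3-i},\qquad U'_{3-i}\cap P=\ell_{3-i},\qquad\ell_i\le L'_i\le M+\ell_i.
$$
Such a pair is also free for $\cA$, because the basic sets outside $W$ are $L$-invariant. Two exposures expose $L/M$, and hence $T$. Two free pairs give (R4). If exactly one section $(M+\ell_i)/M$ is exposed, then $M+\ell_i$ is a new set.
\end{proof}

\section{Testing isomorphism}\label{siso}

Let $G\in\cK_c$. We may assume that $c\ge p_0$. For $p>c$, the Sylow $p$-subgroup is cyclic or is $C_p\times C_p$. For $p\le c$, it has a cyclic direct factor of index at most $c$. Put $c_1=\prod_{p\le c}c^6p^7$.

\subsection{The main algorithm.}\ \medskip

\centerline{\bf Main Subroutine.}\medskip

\noindent{\bf Input:} a graph $X$ that has a Cayley representation over $G$.

\noindent{\bf Output:} a chain of subgroups $0=H_0<\dots<H_m=G$ and, for each $T_i=H_i/H_{i-1}$ of order greater than $c_1$, an object of type (R2), (R3) or (R4).\medskip

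\noindent{\bf Step 1.} Compute the S-ring $\cA$ generated by $X$ and the new sets found so far.\smallskip

\noindent{\bf Step 2.} Take the maximal chain of $\cA$-subgroups that is lexicographically first for the canonical order of the basic sets.\smallskip

\noindent{\bf Step 3.} Resolve in turn the sections $T_i$ of order greater than $c_1$, using the least prime for which Theorem~\ref{gap}, \ref{cyc} or~\ref{sq} applies. If a new set appears, return to Step 1.\smallskip

\noindent{\bf Step 4.} Output the chain and the objects found at Step 3.

\subsection{Correctness and running time.}
If $|T_i|>c_1$, then either $|T_i|$ has a prime divisor $p>c$, or Theorem~\ref{gap} applies. So Step 3 can always be carried out. In Theorem~\ref{cyc} we take $j$ with $Z_j=H_{i-1}\cap P$; the pair $(U_j,L_{j+1})$ then fits $T_i$. Each new set increases $\dim\cA$. So there are fewer than $n$ rounds, and the running time is polynomial.

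The new sets, the cells, and the choice among (R1)--(R4) are determined by the colored scheme. Arbitrary choices occur only within the computation of an exposure, whose result is the true translation group for every Cayley representation. Hence any isomorphism $X\to X'$ carries the output for $X$ to the output for $X'$. In particular, the final Cayley scheme has automorphism group $\aut(X)$.

\subsection{Markings.}
For each $T_i$ of type (R3) or (R4), choose an abelian group $T_i^\circ$ whose order divides the size of the cells, with quotient at most $c_1$. A {\it marking} of type $(T_i^\circ)$ assigns to each cell of each such $T_i$ a semiregular action of $T_i^\circ$.

\begin{lemma}\label{mark}
The group $\aut(X)$ is transitive on the markings of a given type.
\end{lemma}
\begin{proof}
Two such actions on a cell are conjugate in its symmetric group. By Lemma~\ref{free}, the cells of $T_i$ can be permuted internally and independently by automorphisms fixing every $H_i$-coset. In case (R4), the two pairs do not interfere, since $L_1\le U_1$ and $L_2\le U_2$. These automorphisms act trivially on the cells of $T_j$ for $j>i$. So one marking can be moved to another by treating the sections from the top down.
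\end{proof}

A {\it tower} for a transitive group $K$ is a chain $F_0<\dots<F_m$ of invariant partitions, from singletons to the whole set. Its {\it local group} $R_i$ is induced by the stabilizer of an $F_i$-class on the $d_i$ classes of $F_{i-1}$ inside it. The tower is {\it small} if $|R_i|\le d_i^{O(1)}$, where the constant may depend on $c$.

If $K$ has a small tower, then Luks's algorithm~\cite{L} finds in polynomial time all isomorphisms between two colored graphs that lie in a given coset of $K$. Indeed, on ordered pairs the recursion at level $i$ runs through at most $|R_i|^2$ cosets and $d_i^2$ sub-blocks, and $\prod_i|R_i|^2d_i^2$ is polynomial in the degree. In particular, one can compute in $K$ the stabilizer of a partition and the centralizer of an element.

\begin{proof}[Proof of Theorem~\ref{two}(1)]
Apply the Main Subroutine to $X$ and $X'$, and reject if the orders or types of the sections differ. Choose markings of the same type for both graphs, for instance regular cyclic ones. Each block of each $T_i$ now carries a structure. It is a translation group in case (R2), a semiregular action in case (R3), and a decomposition into two factors with semiregular actions in case (R4). It is empty if $|T_i|\le c_1$.

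Between two such structures there are at most $|T_i|^{O(1)}$ isomorphisms, and they can be listed. So the bijections that respect the chains and these structures form either the empty set or a computable coset of an iterated wreath product with a small tower. Luks's algorithm finds the isomorphisms $X\to X'$ in this coset. They are exactly those that carry the first marking to the second. By Lemma~\ref{mark}, one exists whenever $X\cong X'$.
\end{proof}

\section{Proof of Theorem~\ref{two}(2)}\label{sfin}

We need two lemmas. The first is an analogue, for groups with a small tower, of the cycle base algorithms in~\cite{EP04,MP18}. Standard permutation group algorithms are taken from~\cite{S}.

\begin{lemma}\label{reg}
Fix $k$ and $d$, and let $K\le\sym(\Delta)$ have a small tower. Consider the regular abelian $d$-generated subgroups $A\le K$ whose image on the $F_1$-classes has a cyclic subgroup of index at most $k$. In time $\poly(|\Delta|)$, one can list subgroups of $K$ that include a $K$-conjugate of each such $A$.
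\end{lemma}
\begin{proof}
Let $g\in A$ generate the cyclic subgroup. For $i\ge1$, it has at most $k$ cycles on the $F_i$-classes, all of the same length. We determine $g$ up to conjugacy from the top down.

Suppose that its action on the $F_i$-classes is known. Group these classes into sets $B_0,\dots,B_{t-1}$ of at most $k$ classes each, permuted cyclically by $g$. Consider the action on the $F_{i-1}$-classes, in which $g$ is known modulo the kernel $N$ of the action on the $F_i$-classes. Let $N_j\le N$ be the pointwise stabilizer of $B_0\cup\dots\cup B_{j-1}$, and let $a_j$ be the order of the group that it induces on $B_j$. Put $a_t=1$.

Once $g$ is fixed on $B_0\cup\dots\cup B_{j-1}$, there are $a_j$ possibilities on $B_j$. Conjugation by $h\in N_{j+1}$ preserves the earlier choices and composes the map $B_j\to B_{j+1}$ with $h$. So only $a_j/a_{j+1}$ possibilities need to be kept. Altogether we keep at most $a_0\le|R_i|^k$ candidates at this level.

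Thus there are at most $\prod_i|R_i|^k$ candidates for $g$. The same number bounds $|C_K(g)|$, because an element of $N$ commuting with $g$ is determined by its restriction to $B_0$. Compute $C_K(g)$ and try all $d$-tuples of its elements.
\end{proof}

Write $G=P_1\times\dots\times P_r\times G'$, where the $P_j$ are Sylow subgroups for distinct primes $p_j$. Let $E_j$ be the partition into cosets of $P_1\times\dots\times P_j$. The {\it layers} are the set of $E_r$-classes and, for $j=1,\dots,r$, the set of $E_{j-1}$-classes inside the $E_j$-class of the vertex $0$. Their {\it coordinates} are their identifications with $G'$ and the $P_j$.

The next lemma is an algorithmic form of the Sylow reduction. Its proof uses twisted Fourier coefficients and congruence~\eqref{frob}, which also underlie the reduction in~\cite{WQYG}.

\begin{lemma}\label{rec}
Given the graph $\cay(G,S)$, its vertex $0$, the partitions $E_j$, and the coordinates on the layers only, one can find the subset $S$ of $G$ in polynomial time.
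\end{lemma}
\begin{proof}
By Fourier inversion, it suffices to find $\wh{1_S}(\chi)$ for every $\chi$. Before stage $j$, we have a subgroup $H\le P_j\times\dots\times P_r\times G'$, known as a set of $E_{j-1}$-classes, and a matrix $b(y-x)$ on it such that
$$
\wh{1_S}(\chi)=\sum_{u\in H}b(u)\chi(u).
$$
Initially $H=G$ and $b=1_S$. Write $H=P'\times Q'$ with $P'=H\cap P_j$, and put
$$
b'(u)=\sum_{v\in P'}b(u+v)\chi(v),\qquad u\in Q'.
$$
Let $H'$ be generated by the support of $b'$. We have to compute $H'$ and the matrix of $b'$ on it.

On the coset $u+P'$, define $\varphi_u(u+v)=\chi(v)$. The function $\varphi_0$ is known. The submatrix of $b$ with rows in $u+P'$ and columns in $u'+P'$ takes $\varphi_{u'}$ to $b'(u'-u)\varphi_u$. So a search starting from $0$ finds $H'$ and each $\varphi_u$, $u\in H'$, up to a scalar. Normalize each of these functions to take the value $1$ somewhere. We then know $\varepsilon_u\varphi_u$, with unknown $\varepsilon_u$ in the group $\mu=\chi(P')$. Hence we know the numbers $b'(u'-u)\varepsilon_{u'}/\varepsilon_u$.

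Choose a representative in each $\mu$-orbit of these numbers, and divide each nonzero number by its representative. The quotients have the form
$$
\gamma(u,u')=\gamma_0(u'-u)\,\varepsilon_{u'}/\varepsilon_u\in\mu.
$$
Build the graph on $\mu\times H'$ with arcs $(s,u)\to(s\gamma(u,u'),u')$. In the coordinates $(s/\varepsilon_u,u)$, it is a Cayley graph with connection set $\{(\gamma_0(w),w):b'(w)\ne0\}$. By~\eqref{frob}, the $|\mu|$th power of its adjacency matrix modulo $p_j$ has connection set $\{(1,|\mu|w):b'(w)\ne0\}$. This set generates $1\times H'$. So the connected components are the sets $\{(s\varepsilon_u,u):u\in H'\}$ with $s\in\mu$. They give all the ratios $\varepsilon_{u'}/\varepsilon_u$, and hence the matrix of $b'$.

After stage $r$, we have $H\le G'$, where the coordinates are known, and we evaluate the sum directly. All entries are sums of at most $n$ roots of unity of order dividing $n$, so the arithmetic takes polynomial time.
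\end{proof}

We now prove the theorem. Let $A\le\aut(X)$ be the regular subgroup defined by a Cayley representation. Conjugating $A$ in $\aut(X)$, or changing the isomorphism $A\to G$, replaces the representation by an equivalent one. So by Lemma~\ref{rec}, it suffices to list polynomially many choices of partitions and coordinates, one of which is correct for a conjugate of~$A$.\smallskip

{\it A group with a small tower.} Apply the Main Subroutine. In case (R3), let $T_i^\circ$ be isomorphic to the section $T_i$ of $A$. We try all abelian groups of order $|T_i|$ that embed in $G$; this gives polynomially many types in total.

In case (R4), $T_i$ is a direct product of two groups of equal order. Since $G\in\cK_c$, the $p$-part of this order is at most $c$ for $p\le c$, and at most $p$ for $p>c$. So their Hall subgroups for the primes greater than $c$ are cyclic of the same order, and have index at most $c_1$. Let $T_i^\circ$ be this cyclic group.

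Translations define an $A$-invariant marking of this type. Choose any marking of this type, and compute its stabilizer $K$ in $\aut(X)$ as in Section~\ref{siso}. By Lemma~\ref{mark}, we may assume that $A\le K$.

Refine the tower of $K$ by the orbits of the groups $T_i^\circ\times T_i^\circ$ in case (R4). Refine it further by characteristic series, with elementary abelian factors, of the abelian groups that act on the blocks. Put $c_2=c_1^2$. Each local group now has degree at most $c_2$, or is a subgroup of $\AGL_e(q)$ of degree $q^e$, where $e\le2$ and $q>c$ is prime. In the second case, its order has no prime divisor greater than~$q$.\smallskip

{\it The partitions.} Let $p_1>\dots>p_r$ be the prime divisors of $n$ that exceed $c_2$. Suppose that $E_{j-1}$ has been found and that $K$ has been replaced by its stabilizer. Consider the action of $K$ on the $E_{j-1}$-classes. The partitions of the tower are coset partitions of $A$. So they induce a tower here, in which the levels for $p_1,\dots,p_{j-1}$ collapse and the other local groups are unchanged.

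Among the remaining local groups, only those of $p_j$-power degree have order divisible by $p_j$. Hence the orbits of a $p_j$-subgroup of $K$ have size at most $|P_j|$. Therefore a Sylow $p_j$-subgroup of $K$ that contains the one of $A$ has the same orbits as the latter. Compute a Sylow $p_j$-subgroup of $K$ by Kantor's polynomial-time algorithm~\cite{K}, and let its orbits define $E_j$. By Sylow's theorem, this partition is correct for a $K$-conjugate of $A$. Continuing, we obtain all $E_j$, and a group $K\ge A$ preserving them.\smallskip

{\it The coordinates.} Fix any vertex as $0$. The group $G'$ has a cyclic subgroup of index bounded in terms of $c$. So Lemma~\ref{reg} applies to the action of $K$ on the $E_r$-classes.

For $j=r,\dots,1$, let $K_j$ be the kernel of $K$ on the $E_j$-classes. It contains the Sylow $p_j$-subgroup of $A$ and acts on the $j$th layer with a small tower. The group $P_j$ is cyclic or has order $p_j^2$, so its proper quotients are cyclic, and Lemma~\ref{reg} applies with $k=1$.

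Conjugation by an element of $K_j$ does not change the action of $A$ on the $E_j$-classes. So, conjugating from the top down, we may assume that $A$ induces a listed group on every layer. Each list has size polynomial in the size of its layer, and the product of the layer sizes is $n$. Hence there are $\poly(n)$ combinations.

For each combination, choose isomorphisms of the listed groups with $G'$ and the $P_j$, if they exist, and apply Lemma~\ref{rec}. Discard the runs that fail or exceed the time bound. The run that corresponds to $A$ returns a set that is $\aut(G)$-conjugate to the connection set of the given representation. This completes the proof of Theorem~\ref{two}, and hence of Theorem~\ref{main}.\qed

\end{document}
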